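\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\W}{\bar{\nabla}^2}
\newcommand{\CH}{C^{4+\alpha,2+\frac{\alpha}{2}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Convergence of the $\sigma_k$-Ricci curvature flow]{A short proof of the convergence of the $\sigma_k$-Ricci curvature flow to the generalized Loewner-Nirenberg solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary 53C44; Secondary 35K55, 35R01, 53C21}

\begin{abstract}
We give a short proof of a theorem of Gang Li: on a compact manifold with boundary, the $\sigma_k$-Ricci curvature flow with a subsolution as initial data, and with boundary data increasing to infinity, exists for all time and converges in $C^4_{loc}$ to the solution of the generalized Loewner-Nirenberg problem. All the gradient and Hessian estimates follow from two maximum principle lemmas for one normalized linear operator. One explicit family of time-independent barriers gives the boundary behavior of the limit.
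\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M^n,g)$ is a compact connected Riemannian manifold with nonempty boundary, $n\geq3$, and both $g$ and $\partial M$ are of class $C^{4,\alpha}$, $0<\alpha<1$. We write $M^{\circ}$ for the interior and $r$ for the distance to $\partial M$. The Loewner-Nirenberg problem asks for a complete metric of constant negative scalar curvature on $M^\circ$ conformal to $g$. It was solved in \cite{LN} for Euclidean domains and in \cite{AM} for manifolds, and Li \cite{Li1} recovered the solution as the limit of a Yamabe flow. This paper concerns the fully nonlinear version of that result.

\begin{defn}
For $1\leq k\leq n$ and a symmetric $n\times n$ matrix $W$, let $\sigma_k(W)$ be the $k$-th elementary symmetric function of the eigenvalues of $W$. Put
\[
\Gamma_k^+=\{W:\ \sigma_1(W)>0,\dots,\sigma_k(W)>0\},\qquad \bar\beta_{k,n}=(n-1)^k\binom nk .
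\]
Symmetric $2$-tensors are identified with matrices through $g$-orthonormal frames.
\end{defn}

The negative of the Ricci tensor of $e^{2u}g$ is
\begin{equation}\label{tensor}
\W u=-Ric_g+(n-2)\nabla^2u+\Delta u\,g+(n-2)(|\nabla u|^2g-du\otimes du),
\end{equation}
and the \emph{$\sigma_k$-Ricci equation} is
\begin{equation}\label{ell}
\sigma_k(\W u)=\bar\beta_{k,n}e^{2ku},\qquad \W u\in\Gamma_k^+.
\end{equation}
A \emph{subsolution} satisfies \eqref{ell} with $\geq$ in place of $=$. Gursky, Streets and Warren \cite{GSW} showed that exactly one solution tends to $+\infty$ at $\partial M$, and that it satisfies $u+\log r\to0$ there; see also Guan \cite{Guan}. For more general operators see \cite{GLN,Yuan,DN}.

Li \cite{Li2} obtained this solution from the Cauchy-Dirichlet problem
\begin{align}
&u_t=G[u]:=\frac1{2k}\big(\log\sigma_k(\W u)-\log\bar\beta_{k,n}\big)-u\quad\text{on }M\times[0,\infty),\label{flow}\\
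&u(\cdot,0)=u_0,\qquad u=\phi\quad\text{on }\partial M\times[0,\infty).\label{data}
\end{align}
The data are called \emph{compatible} if, with $v=G[u_0]$,
\begin{equation}\label{compat}
\phi=u_0,\qquad \phi_t=v,\qquad \phi_{tt}=\frac{d}{ds}\Big|_{s=0}G[u_0+sv]\qquad\text{on }\partial M\times\{0\}.
\end{equation}
Our purpose is to give a short proof of Li's theorem, in the following form.

\begin{thm}\label{main}
Let $1\leq k\leq n$, and let $u_0\in C^{4,\alpha}(M)$ be a subsolution to \eqref{ell}. Let $\phi$ belong to $\CH(\partial M\times[0,T])$ for every $T>0$ and satisfy \eqref{compat}. Suppose that $\phi_t\geq0$ and that $\min_{\partial M}\phi(\cdot,t)\to\infty$ as $t\to\infty$.

Then \eqref{flow}--\eqref{data} has a unique solution $u\in C^{4,2}(M\times[0,\infty))$, and it lies in $\CH(M\times[0,T])$ for every $T>0$. As $t\to\infty$, $u(\cdot,t)$ converges in $C^4_{loc}(M^\circ)$ to a solution $u_\infty$ of \eqref{ell}. For some constant $A$,
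\begin{equation}\label{rate}
|u_\infty+\log r|\leq Ar\qquad\text{near }\partial M.
\end{equation}
In particular, $u_\infty(x)+\log r(x)\to0$ as $x\to\partial M$.
\end{thm}

This contains \cite[Theorem 1.3]{Li2}. There, $(M,g)$ is required to be a Euclidean domain or to satisfy $Ric_g\leq-(n-1)g$, and a sign condition is imposed on $u_0$ along $\partial M$. It is also assumed that $\phi\geq\log\xi(t)$ for large $t$, where $\xi\to\infty$ and $\xi'$ is bounded above. Of these hypotheses we use only the consequence $\min_{\partial M}\phi\to\infty$.

The proof in \cite{Li2} rests on six separate derivative estimates: boundary, global and interior ones, for the gradient and for the Hessian. We replace them by two lemmas about the linearized operator, normalized so that its second order coefficients lie between $g$ and $(n-1)g$.

Lemma \ref{bern} gives the four global and interior estimates by one computation. Lemma \ref{collar} gives both boundary estimates from a quadratic polynomial in $r$. Such a crude barrier suffices because we only bound the Hessian on $\partial M$ by the square root of its global maximum, and this bound can be absorbed.

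The boundary behavior comes from the functions $-\log s\pm As$, where $s$ is a shifted distance function. Since \eqref{flow} is invariant under $u\mapsto u+ce^{-t}$, an initial gap between $u$ and a time-independent barrier decays by itself, however slowly $\phi$ grows. No background metric of negative Ricci curvature is needed, and no auxiliary elliptic problem is solved. We quote only the basic algebra of $\sigma_k$ and the general parabolic theory that is also used in \cite{Li2}: short time existence and the estimates of Krylov and Schauder.

Several ingredients come from earlier work. The overall plan, through monotonicity and a priori estimates, is that of \cite{Li2}, as is Lemma \ref{mono}. The ellipticity supplied by the term $\Delta u\,g$ is used in \cite{GV,Guan} and studied in general in \cite{Yuan}. Test functions built from $\nabla^2u+c|\nabla u|^2g$, and weights depending on $u$, appear in \cite{GV,LS,Guan,Li2}. The idea of estimating the Hessian directly from a $C^0$ bound is taken from Chen \cite{Chen}. Lemma \ref{collar} is the classical boundary gradient estimate (compare \cite[Section 14.1]{GT}) with the dependence on one parameter recorded, and absorbing a sublinear boundary bound is a familiar device. Our barriers are variants of the logarithmic ones in \cite{GSW,Li2}, and the factor $e^{-t}$ is used in the same way for the normalized K\"ahler-Ricci flow.

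Section \ref{sec2} constructs the barriers. Section \ref{sec3} contains the a priori estimates. Long time existence and Theorem \ref{main} are proved in Section \ref{sec4}.

\section{Barriers for the equation \eqref{ell}}\label{sec2}

Put $m=n-2$ and $f=(\sigma_k/\bar\beta_{k,n})^{1/k}$. We use the following standard facts \cite{CNS}. The set $\Gamma_k^+$ is an open convex cone and a connected component of $\{\sigma_k>0\}$. On it, $f$ is smooth, concave and homogeneous of degree one, and $f^{ij}=\partial f/\partial W_{ij}$ is positive definite. Moreover, $f$ tends to zero at $\partial\Gamma_k^+$.

Concavity and homogeneity give $f(B)\leq f^{ij}(W)B_{ij}$ for $B,W\in\Gamma_k^+$. Since $f(g)=1/(n-1)$, the choices $B=g$ and $W=g$ show that
\begin{equation}\label{alg}
\sum_if^{ii}(W)\geq\frac1{n-1},\qquad f(W)\leq\frac{\tr W}{n(n-1)}\qquad\text{for }W\in\Gamma_k^+.
\end{equation}
Also, directly from \eqref{tensor},
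\begin{equation}\label{touch}
\W w_1\leq\W w_2\quad\text{at an interior local maximum of }w_1-w_2.
\end{equation}

Fix $d\in C^2(M)$ with $d=r$ near $\partial M$, and with $0<d\leq1$ and $|\nabla d|\leq1$ in $M^\circ$. A smooth concave truncation of $r$ has these properties.

\begin{lem}\label{barrier}
The following hold for all sufficiently large $A$.
\begin{enumerate}
\item[(a)] The function $\overline u=-\log d+Ad$ satisfies $\tr\W\overline u\leq n(n-1)e^{2\overline u}$ in $M^\circ$.
\item[(b)] For $0<\epsilon<A^{-2/3}$, the function $\underline u_\epsilon=-\log(r+\epsilon)-A(r+\epsilon)$ satisfies
\[
\W\underline u_\epsilon>(n-1)e^{2\underline u_\epsilon}g\quad\text{on }D_\epsilon=\{r+\epsilon\leq A^{-2/3}\},
\]
and $\underline u_\epsilon\leq\min_Mu_0$ where $r+\epsilon=A^{-2/3}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $0\leq\epsilon\leq1$, let $s=d+\epsilon$, $w=-\log s\pm As$ and $\theta=1\mp As$. Then $s\nabla w=-\theta\nabla d$ and $s^2\nabla^2w=\nabla d\otimes\nabla d-s\theta\nabla^2d$. Hence
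\[
s^2\,\W w=|\nabla d|^2g+m\nabla d\otimes\nabla d+m\theta^2\big(|\nabla d|^2g-\nabla d\otimes\nabla d\big)+\mathcal E,
\]
where $\mathcal E=-s\theta(m\nabla^2d+\Delta d\,g)-s^2Ric_g$. The eigenvalues of $\mathcal E$ are at most $(n-1)C_0s(1+As)$ in absolute value, with $C_0$ independent of $A$ and $\epsilon$. Take $A\geq1$ so large that $d=r$ on $\{r\leq A^{-2/3}\}$ and
\[
C_0(1+A^{1/3})^2\leq A,\qquad \tfrac23\log A-A^{1/3}\leq\min_Mu_0.
\]
The second inequality is the last assertion of (b).

For (a), take $\epsilon=0$ and the upper sign. Since $\theta^2\leq1+A^2s^2$ and $C_0\leq A$,
\[
\frac{s^2\tr\W w}{n(n-1)}\leq\frac{2+m\theta^2}{n}+C_0s(1+As)\leq1+As+2A^2s^2\leq e^{2As}=s^2e^{2w}.
\]
For (b), take the lower sign. On $D_\epsilon$ we have $\theta\geq1$, $|\nabla d|=1$ and $C_0(1+As)^2\leq A$, so
\[
\frac{s^2\,\W w}{n-1}\geq\big(1-C_0s(1+As)\big)g\geq\frac{g}{1+As}>e^{-2As}g=s^2e^{2w}g.\qedhere
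\]
\end{proof}

\section{A priori estimates for the flow}\label{sec3}

Write $M_T=M\times[0,T]$ and $\partial_pM_T=(M\times\{0\})\cup(\partial M\times[0,T])$. In this section $u\in\CH(M_T)$ solves \eqref{flow}--\eqref{data}, with data as in Theorem \ref{main}. Subscripts on functions denote covariant derivatives, and repeated indices are summed.

Since $\sigma_k(\W u)>0$ and $\W u_0\in\Gamma_k^+$, continuity gives $\W u\in\Gamma_k^+$ on $M_T$. The flow can therefore be written as
\begin{equation}\label{flow2}
\log f(\W u)=2(u+u_t).
\end{equation}
Evaluating $f$ and $f^{ij}$ at $\W u$, we set
\[
\kappa=\frac{2f}{\sum_lf^{ll}},\qquad b^{ij}=\frac{f^{ij}}{\sum_lf^{ll}},\qquad a=g+mb,\qquad q=m(g-b).
\]
The tensor $b$ is positive and has trace one. Together with \eqref{alg} and \eqref{flow2}, this gives
\begin{equation}\label{coef}
g\leq a\leq(n-1)g,\qquad 0\leq q\leq mg,\qquad 0<\kappa\leq2(n-1)e^{2(u+u_t)}.
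\end{equation}
Euler's identity $f^{ij}(\W u)_{ij}=f$ becomes
\begin{equation}\label{euler}
a^{ij}u_{ij}+q^{ij}u_iu_j=\frac\kappa2+b^{ij}R_{ij},
\end{equation}
where $R_{ij}$ is the Ricci tensor of $g$. On functions and on tensors, define
\[
\Lambda=a^{ij}\nabla_i\nabla_j-\kappa\,\partial_t,\qquad L=\Lambda+2q^{ij}u_i\nabla_j.
\]
If a function $h$ has a local maximum in $M_T$ at a point outside $\partial_pM_T$, then $Lh=\Lambda h\leq0$ at that point.

\begin{lem}\label{mono}
The function $u$ is the only solution of \eqref{flow}--\eqref{data} in $C^{2,1}(M_T)$, and
\[
0\leq u_t\leq\max\Big\{\max_MG[u_0],\ \max_{\partial M\times[0,T]}\phi_t\Big\}.
\]
\end{lem}

\begin{proof}
Let $\tilde u$ be another solution; it also satisfies \eqref{flow2}. At a positive maximum of $u-\tilde u$ we would have $u+u_t>\tilde u+\tilde u_t$, while $f(\W u)\leq f(\W\tilde u)$ by \eqref{touch}. This contradicts \eqref{flow2}. By symmetry, $u=\tilde u$.

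Differentiating \eqref{flow2} in $t$ and multiplying by $\kappa/2$ gives $Lu_t=\kappa u_t$. So $u_t$ has neither a positive maximum nor a negative minimum outside $\partial_pM_T$. On $\partial_pM_T$ it equals $G[u_0]\geq0$ or $\phi_t\geq0$.
\end{proof}

The quantities to be estimated are
\[
E_1=1+|\nabla u|^2,\qquad E_2=1+|\nabla u|^2+|\nabla^2u|.
\]
Differentiate \eqref{flow2} covariantly, once and twice, in a unit direction $e$, and multiply by $\kappa/2$. As $\log f$ is concave, we obtain (with no sum over $e$)
\begin{align*}
\kappa(u+u_t)_e&=a^{ij}\nabla_eu_{ij}+2q^{ij}u_iu_{je}-b^{ij}\nabla_eR_{ij},\\
\kappa(u+u_t)_{ee}&\leq a^{ij}\nabla^2_{ee}u_{ij}+2q^{ij}u_i\nabla^2_{ee}u_j+2q^{ij}u_{ie}u_{je}-b^{ij}\nabla^2_{ee}R_{ij}.
\end{align*}
By the Ricci identities, reordering three derivatives of $u$ costs $O(|\nabla u|)$, and reordering four costs $O(|\nabla u|+|\nabla^2u|)$. In view of \eqref{coef}, it follows that
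\begin{align}
|L\nabla u-\kappa\nabla u|&\leq C(1+|\nabla u|),\label{d1}\\
(L\nabla^2u)(e,e)&\geq\kappa u_{ee}-2m|\nabla^2u|^2-CE_2,\label{d2}
\end{align}
where $C$ depends only on $(M,g)$. Since $a\geq g$, \eqref{d1} gives
\begin{equation}\label{d3}
L|\nabla u|^2=2\langle L\nabla u,\nabla u\rangle+2a^{ij}u_{li}u_{lj}\geq2\kappa|\nabla u|^2+2|\nabla^2u|^2-CE_1.
\end{equation}

The next lemma will be used with $\zeta\equiv1$ for long time existence, and with $\zeta$ supported in $M^\circ$ for convergence.

\begin{lem}\label{bern}
Let $\zeta\in C^2(M)$ with $0\leq\zeta\leq1$, and suppose that $|u|\leq K$ on $\supp\zeta\times[0,T]$. Then
\[
\max_{M_T}\zeta^2E_\ell\leq C\Big(1+\max_{\partial_pM_T}\zeta^2E_\ell\Big),\qquad \ell=1,2,
\]
where $C$ depends only on $(M,g)$, $K$ and $\|\zeta\|_{C^2}$. In particular, $C$ is independent of $T$.
\end{lem}

\begin{proof}
The positive constants $c$ and $C$ below depend only on the stated quantities.

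We first construct a weight. By \eqref{coef}, $\frac\kappa2(1-2u_t)\leq\frac\kappa2e^{-2u_t}\leq(n-1)e^{2K}$ on $\supp\zeta\times[0,T]$. So \eqref{euler} gives
\[
Lu=\frac\kappa2(1-2u_t)+q^{ij}u_iu_j+b^{ij}R_{ij}\leq C+(n-2)|\nabla u|^2.
\]
The function $\psi=2e^{(n-1)K}-e^{-(n-1)u}$ therefore satisfies $1\leq\psi\leq C$ and
\[
L\psi=(n-1)e^{-(n-1)u}\big(Lu-(n-1)a^{ij}u_iu_j\big)\leq C-c|\nabla u|^2.
\]
Put $\Psi=\zeta^{-2}\psi$ where $\zeta>0$. The product rule gives $\zeta^2L\Psi\leq L\psi+C\zeta^{-2}+C\zeta^{-1}|\nabla u|$. By Cauchy's inequality, with a smaller $c$,
\begin{equation}\label{weight}
\frac{L\Psi}{\Psi}\leq C\zeta^{-2}-c|\nabla u|^2.
\end{equation}

Next, let $\mu$ be the largest eigenvalue of $\nabla^2u$, and put
\[
P_1=|\nabla u|^2,\qquad P_2=\mu+(n-1)|\nabla u|^2.
\]
From $\tr\W u>0$ we get $n\mu\geq\Delta u\geq-\frac m2|\nabla u|^2-C$. Hence $|\nabla u|^2\leq P_2+C$. Moreover $\mu\leq P_2$, and all the eigenvalues of $\nabla^2u$ lie between $\Delta u-(n-1)\mu$ and $\mu$. Thus, for $\ell=1,2$,
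\begin{equation}\label{equiv}
P_\ell\leq CE_\ell,\qquad E_\ell\leq C\max\{1,P_\ell\}.
\end{equation}

It is now enough to bound the maximum $Z$ of $\zeta^2P_\ell/\psi$ over $\supp\zeta\times[0,T]$. Let it be attained at $(x_0,t_0)$. We are done if this point lies on $\partial_pM_T$, or if $\zeta^2P_\ell\leq1$ there. So assume neither holds.

If $\ell=1$, let $P=P_1$. If $\ell=2$, take a unit eigenvector $e$ for $\mu$ at $(x_0,t_0)$, extend it by parallel transport along the geodesics from $x_0$, and let
\[
P=\nabla^2u(e,e)+(n-1)|\nabla u|^2.
\]
Note that $\nabla e=0$ and $a^{ij}\nabla_i\nabla_je=0$ at $x_0$. In both cases $P\leq P_\ell$ nearby, and $P=P_\ell>1$ at $(x_0,t_0)$. For $\ell=1$ use \eqref{d3}, and for $\ell=2$ add $n-1=m+1$ times \eqref{d3} to \eqref{d2}. With \eqref{equiv}, we obtain at $(x_0,t_0)$
\[
LP\geq\kappa P+2|\nabla^2u|^2-CE_\ell\geq2|\nabla^2u|^2-CP.
\]
On the other hand, $P-Z\Psi$ has a local maximum equal to zero there, so $LP\leq ZL\Psi=P\,L\Psi/\Psi$. By \eqref{weight},
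\[
\frac{2|\nabla^2u|^2}{P}+c|\nabla u|^2\leq C\zeta^{-2}.
\]
Therefore $\zeta^2P\leq\zeta^2|\nabla^2u|+(n-1)\zeta^2|\nabla u|^2\leq C(\zeta^2P)^{1/2}+C$ at $(x_0,t_0)$, and $Z\leq C$.
\end{proof}

We turn to the boundary.

\begin{lem}\label{collar}
Let $K,N\geq1$, and let $h\in C^{2,1}(M_T)$ vanish on $\partial_pM_T$. If
\[
|h|\leq K,\qquad |\Lambda h|\leq K(N+|\nabla h|^2)\qquad\text{on }M_T,
\]
then $|\nabla h|\leq C\sqrt N$ on $\partial M\times[0,T]$, where $C$ depends only on $(M,g)$ and $K$.
\end{lem}

\begin{proof}
Let $z=e^{\pm Kh}-1$ and $B=2K^2e^{K^2}$. Then $z\leq B$ and
\[
\Lambda z=e^{\pm Kh}\big(\pm K\Lambda h+K^2a^{ij}h_ih_j\big)>-BN.
\]
By \eqref{coef}, there is $\delta_0\in(0,1]$, depending only on $(M,g)$, such that $r$ is $C^2$ and $2\delta_0|a^{ij}r_{ij}|\leq1$ on $\{r\leq\delta_0\}$. Put $\delta=\delta_0/\sqrt N$ and $y=B(2r/\delta-r^2/\delta^2)$. On $\{r\leq\delta\}$,
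\[
\Lambda y=\frac{2B}\delta\Big(1-\frac r\delta\Big)a^{ij}r_{ij}-\frac{2B}{\delta^2}a^{ij}r_ir_j\leq-\frac B{\delta^2}\leq-BN<\Lambda z.
\]
We have $z\leq y$ where $t=0$, $r=0$ or $r=\delta$, and hence on all of $\{r\leq\delta\}\times[0,T]$. Since $z=y=0$ on $\partial M$, it follows that $\pm K\partial_rh\leq2B/\delta$ there. The tangential derivatives of $h$ vanish.
\end{proof}

\begin{prop}\label{global}
For each $T_0>0$ there is a constant $C$, depending only on $(M,g)$, $u_0$, $\phi$ and $T_0$, such that $|u|+E_2\leq C$ on $M_T$ whenever $T\leq T_0$.
\end{prop}

\begin{proof}
By Lemma \ref{mono} and \eqref{coef}, the functions $u_t$, $u$ and $\kappa$ are bounded. So \eqref{euler} gives
\begin{equation}\label{natural}
|a^{ij}u_{ij}|+|\Lambda u|\leq C(1+|\nabla u|^2).
\end{equation}
Let $\pi$ be the nearest point projection onto $\partial M$, and let $\chi$ be a cutoff function with $\chi(0)=1$ and small support. The function
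\[
\Phi(x,t)=u_0(x)+\chi(r(x))\big(\phi(\pi x,t)-\phi(\pi x,0)\big)
\]
equals $u$ on $\partial_pM_T$, and both $\Phi$ and $\nabla\Phi$ are of class $C^{2,1}$ on $M_{T_0}$. By \eqref{natural}, Lemma \ref{collar} applies to $h=u-\Phi$ with $N=1$. Thus $E_1\leq C$ on $\partial_pM_T$, and Lemma \ref{bern} with $\zeta\equiv1$ gives $E_1\leq C$ on $M_T$.

We now repeat the argument one derivative higher, with $N=\max_{M_T}E_2$. Fix finitely many $C^2$ vector fields on $M$ which are tangent to $\partial M$ and span each of its tangent spaces. For each such field $X$, the function $h=X(u-\Phi)$ is bounded and vanishes on $\partial_pM_T$. By \eqref{d1} and the gradient bound, $|\Lambda\nabla u|\leq CN$. Hence
\[
|\Lambda h|\leq C\big(|\Lambda\nabla u|+|\nabla^2u|+1\big)\leq CN.
\]
Lemma \ref{collar} gives $|\nabla^2u(X,\cdot)|\leq C\sqrt N$ on $\partial M\times[0,T]$. This controls every component of $\nabla^2u$ except $\nabla^2u(\nu,\nu)$, where $\nu$ is the unit normal. That component obeys the same bound by \eqref{natural}, because $a(\nu,\nu)\geq1$.

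So $E_2\leq C\sqrt N$ on $\partial_pM_T$. Lemma \ref{bern} with $\zeta\equiv1$ yields $N\leq C\sqrt N$, which bounds $N$.
\end{proof}

\section{Long time existence and convergence of the flow}\label{sec4}

In local coordinates, \eqref{flow} has the form $u_t=F(x,u,Du,D^2u)$. Where $\W u\in\Gamma_k^+$, the function $F$ is $C^{2,\alpha}$ in $x$, smooth in the other variables, and concave and elliptic in $D^2u$. The ellipticity is uniform when $\W u$ ranges over a compact subset of $\Gamma_k^+$. The general theory of such equations gives the following two statements.

\smallskip
\noindent\textbf{Short time existence.} \emph{If $u_0\in C^{4,\alpha}(M)$, $\W u_0\in\Gamma_k^+$, and $\phi\in\CH$ satisfies \eqref{compat}, then \eqref{flow}--\eqref{data} has a solution in $\CH(M_T)$ for some $T>0$.}

\smallskip
\noindent\textbf{Krylov-Schauder estimate.} \emph{Let $U\subseteq M$ be relatively open, let $U'\subseteq U$ be compact, and let $0<\tau<T$. Suppose that $u\in\CH(M_T)$ solves \eqref{flow}, and that on $U\times[0,T]$ we have $|u|+E_2\leq K$ and $\W u\in\mathcal K$, with $\mathcal K\subset\Gamma_k^+$ compact. Then
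\[
\|u\|_{\CH(U'\times[\tau,T])}\leq C.
\]
Here $C$ depends only on $(M,g)$, $\alpha$, $U$, $U'$, $\tau$, $K$, $\mathcal K$ and, if $U$ meets $\partial M$, the $\CH$ norm of the boundary values on $(U\cap\partial M)\times[0,T]$.}
\smallskip

The first statement follows by linearization from \cite[Chapter IV, Theorem 5.2]{LSU}. The second is Krylov's $C^{2+\beta,1+\frac\beta2}$ estimate for concave uniformly parabolic equations, in the interior and at the lateral boundary (\cite{Kr1,Kr2}; see also \cite[Chapter XIV]{Lieb}), followed by the Schauder estimates.

For our solutions the condition involving $\mathcal K$ follows from the bound on $E_2$. Indeed, that bound controls $|\W u|$, while \eqref{flow2} and $u_t\geq0$ give
\begin{equation}\label{nondeg}
f(\W u)\geq e^{2u}\geq e^{2\min_Mu_0},
\end{equation}
and $f$ tends to zero at $\partial\Gamma_k^+$.

\begin{thm}\label{longtime}
Under the hypotheses of Theorem \ref{main}, the problem \eqref{flow}--\eqref{data} has a unique classical solution on $M\times[0,\infty)$. It belongs to $\CH(M_T)$ for every $T>0$.
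\end{thm}

\begin{proof}
Uniqueness is in Lemma \ref{mono}. Let $T^*>0$ be the supremum of the times $T$ for which there is a solution in $\CH(M_T)$, and suppose that $T^*<\infty$. Proposition \ref{global} and the Krylov-Schauder estimate with $U=U'=M$ bound $u$ in $\CH(M\times[T^*/2,T])$, uniformly for $T<T^*$. So $u$ extends to a solution in $\CH(M_{T^*})$, with $\W u(\cdot,T^*)\in\Gamma_k^+$.

The equation and its time derivative show that $u(\cdot,T^*)$ and $\phi$ are compatible at time $T^*$. We can thus restart the flow there. The two pieces join in the class $\CH$, since the equation determines $u_t$ and $u_{tt}$ at time $T^*$ from $u(\cdot,T^*)$. This contradicts the definition of $T^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u$ be given by Theorem \ref{longtime}, and fix $A$ as in Lemma \ref{barrier}. For each $t$, the function $u(\cdot,t)-\overline u$ tends to $-\infty$ at $\partial M$, so it attains its maximum in $M^\circ$. At the maximum point, \eqref{nondeg}, \eqref{alg}, \eqref{touch} and Lemma \ref{barrier}(a) give
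\[
e^{2u}\leq f(\W u)\leq\frac{\tr\W u}{n(n-1)}\leq\frac{\tr\W\overline u}{n(n-1)}\leq e^{2\overline u}.
\]
Hence $u_0\leq u\leq\overline u$ on $M^\circ\times[0,\infty)$, and $u(\cdot,t)$ increases to a function $u_\infty\leq\overline u$.

Lemma \ref{bern}, with $\zeta$ compactly supported in $M^\circ$, now bounds $E_2$ on each compact subset of $M^\circ$, uniformly in $t$. By the Krylov-Schauder estimate, the functions $u(\cdot,t)$, $t\geq1$, are bounded in $C^{4,\alpha}_{loc}(M^\circ)$. The Arzel\`a-Ascoli theorem gives $u(\cdot,t)\to u_\infty$ in $C^4_{loc}(M^\circ)$, and $\W u_\infty\in\Gamma_k^+$ by \eqref{nondeg}.

In particular, $u_t=G[u]\to G[u_\infty]$ at each $x\in M^\circ$. This limit is zero because $u(x,\cdot)$ is bounded. So $u_\infty$ solves \eqref{ell}.

Finally, Lemma \ref{lower} below gives $u_\infty\geq\underline u_\epsilon$ on $D_\epsilon\cap M^\circ$. Letting $\epsilon\to0$ and recalling that $u_\infty\leq\overline u$, we find
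\[
-\log r-Ar\leq u_\infty\leq-\log r+Ar\qquad\text{for }0<r<A^{-2/3}.
\]
This is \eqref{rate}.
\end{proof}

It remains to prove the lower bound. This is the only place where we use that $\phi\to\infty$.

\begin{lem}\label{lower}
For each $\epsilon\in(0,A^{-2/3})$ there are constants $t_\epsilon$ and $C_\epsilon$ such that
\[
u\geq\underline u_\epsilon-C_\epsilon e^{-t}\qquad\text{on }D_\epsilon\times[t_\epsilon,\infty).
\]
\end{lem}

\begin{proof}
Choose $t_\epsilon$ so that $\phi\geq-\log\epsilon$ for $t\geq t_\epsilon$, and let $z=e^t(\underline u_\epsilon-u)$. For $t\geq t_\epsilon$ we have $z\leq0$ on $\partial M$. We also have $z\leq0$ on $\{r+\epsilon=A^{-2/3}\}$, where $\underline u_\epsilon\leq\min_Mu_0\leq u$.

Suppose that $z$ attains a positive maximum over $D_\epsilon\times[t_\epsilon,T]$ at a time later than $t_\epsilon$. The maximum point is then interior to $D_\epsilon$, and $z_t\geq0$ there, which means $u+u_t\leq\underline u_\epsilon$. But \eqref{touch} and Lemma \ref{barrier}(b) give $\W u\geq\W\underline u_\epsilon>(n-1)e^{2\underline u_\epsilon}g$ at that point. Hence
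\[
e^{2(u+u_t)}=f(\W u)>e^{2\underline u_\epsilon},
\]
a contradiction. As $T$ is arbitrary, $z\leq C_\epsilon:=\max\{0,\max_{D_\epsilon}z(\cdot,t_\epsilon)\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} P. Aviles and R. C. McOwen, \emph{Complete conformal metrics with negative scalar curvature in compact Riemannian manifolds}, Duke Math. J. \textbf{56} (1988), 395--398.

\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations, III: Functions of the eigenvalues of the Hessian}, Acta Math. \textbf{155} (1985), 261--301.

\bibitem{Chen} S.-Y. S. Chen, \emph{Local estimates for some fully nonlinear elliptic equations}, Int. Math. Res. Not. (2005), 3403--3425.

\bibitem{DN} J. A. J. Duncan and L. Nguyen, \emph{The $\sigma_k$-Loewner-Nirenberg problem on Riemannian manifolds for $k<\frac n2$}, Anal. PDE \textbf{18} (2025), 2203--2240.

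\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GLN} M. d. M. Gonz\'alez, Y. Y. Li and L. Nguyen, \emph{Existence and uniqueness to a fully nonlinear version of the Loewner-Nirenberg problem}, Commun. Math. Stat. \textbf{6} (2018), 269--288.

\bibitem{Guan} B. Guan, \emph{Complete conformal metrics of negative Ricci curvature on compact manifolds with boundary}, Int. Math. Res. Not. (2008), Art. ID rnn105.

\bibitem{GSW} M. Gursky, J. Streets and M. Warren, \emph{Existence of complete conformal metrics of negative Ricci curvature on manifolds with boundary}, Calc. Var. Partial Differential Equations \textbf{41} (2011), 21--43.

\bibitem{GV} M. Gursky and J. Viaclovsky, \emph{Fully nonlinear equations on Riemannian manifolds with negative curvature}, Indiana Univ. Math. J. \textbf{52} (2003), 399--419.

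\bibitem{Kr1} N. V. Krylov, \emph{Boundedly nonhomogeneous elliptic and parabolic equations in a domain}, Math. USSR-Izv. \textbf{22} (1984), 67--97.

\bibitem{Kr2} N. V. Krylov, \emph{Nonlinear Elliptic and Parabolic Equations of the Second Order}, Reidel, 1987.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{Li1} G. Li, \emph{Two flow approaches to the Loewner-Nirenberg problem on manifolds}, arXiv:2101.03005.

\bibitem{Li2} G. Li, \emph{A flow approach to the generalized Loewner-Nirenberg problem of the $\sigma_k$-Ricci equation}, arXiv:2101.03011.

\bibitem{LS} J. Li and W. Sheng, \emph{Deforming metrics with negative curvature by a fully nonlinear flow}, Calc. Var. Partial Differential Equations \textbf{23} (2005), 33--50.

\bibitem{Lieb} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

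\bibitem{LN} C. Loewner and L. Nirenberg, \emph{Partial differential equations invariant under conformal or projective transformations}, in: Contributions to Analysis, Academic Press, 1974, 245--272.

\bibitem{Yuan} R. Yuan, \emph{On the partial uniform ellipticity and complete conformal metrics with prescribed curvature functions on manifolds with boundary}, arXiv:2011.08580.

\end{thebibliography}

\end{document}
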